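\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Orbit-blocking words from a telescoping product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koch-Hyde, O'Connor, Olive and Shpilrain proved that if an element $w$ of a free group has cyclically reduced length $\ell$, then no cyclically reduced automorphic image of $w$ contains $\ell+1$ consecutive primitivity-blocking words.
We deduce this from a single telescoping product whose factors are cyclically reduced primitive words.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group on $x_1,\ldots,x_r$.
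Its {\it primitive} elements are the images of $x_1$ under automorphisms.
Given $w\in F_r$, a reduced word is called {\it $w$-orbit-blocking} if it occurs in no cyclically reduced automorphic image of $w$.
It is called {\it primitivity-blocking} if it occurs in no cyclically reduced primitive word.

Koch-Hyde, O'Connor, Olive and Shpilrain \cite[Theorem 6.1]{KOOS} showed that a product, without cancellation, of $\ell+1$ primitivity-blocking words is $w$-orbit-blocking whenever $w$ has cyclically reduced length $\ell$.
This answered Problem (F40) of \cite{Problems}.

In Section \ref{orbits} we give a simpler proof of their theorem.
The idea is that the square of any automorphic image of $w$ is conjugate to a product of at most $2\ell$ {\it cyclically reduced} primitive words, and that this product can be written down explicitly.
The definition of a primitivity-blocking word then applies directly to each factor.
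The proof also shows that $\ell$ can be replaced by the number of occurrences of any one generator that appears in $w$ (Remark \ref{count}).

To obtain an orbit-blocking word from the theorem, one needs a primitivity-blocking word.
In Section \ref{exist} we construct one directly, so that no outside result is used anywhere in the solution of Problem (F40).

\section{Background}\label{back}

We identify elements of $F_r$ with reduced words and write $|g|$ for the length of $g$.
A {\it letter} is a generator or the inverse of one.
A word with exactly one letter $x_i^{\pm1}$ is primitive, because sending $x_i$ to this word and fixing the other generators defines an automorphism.

Primitivity-blocking words first appeared in \cite{BST}, and are usually obtained from Whitehead's cut vertex lemma \cite{Wh}.
Orbit-blocking words in $F_2$ were found in \cite{rank2}, using an explicit description of the bases of that group.
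See \cite{survey} for a survey.

For $\varphi\in\Aut(F_r)$, the element $\varphi(w)$ is a product of the primitive elements $\varphi(x_i)^{\pm1}$.
The difficulty is that these need not be cyclically reduced, and a primitive element such as $gx_1g^{-1}$ may contain any word.
In \cite{KOOS} this is overcome by a strengthening of the blocking property.
One minimizes the total length of the basis $\{\varphi(x_i)\}$ over all its conjugates, and proves by a case analysis that the elements of a minimal basis, cyclically reduced or not, contain no primitivity-blocking words \cite[Lemma 3.2]{KOOS}.
A count of the junctions between the factors finishes the proof.

We keep this final count, but need neither the minimization nor the strengthening.
The closest precedent for our factors is \cite[Lemma 3.4]{KOOS}, where conjugates $a^nga^{-n}$ are used to extend the strengthening to other bases in rank at least $3$.
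We use $a^nga^n$ instead, with the same exponent on both sides, which makes the factor itself cyclically reduced.

\section{Blocking an orbit}\label{orbits}

We start with an observation about cancellation.

\begin{lem}\label{pad}
If $c$ is cyclically reduced and $|cgc|>|g|$, then $cgc$ is cyclically reduced.
\end{lem}

\begin{proof}
If either copy of $c$ cancelled completely, at least $|c|$ pairs of letters would be lost, leaving at most $|g|$ letters.
So $cgc$ begins with the first letter of $c$ and ends with the last letter of $c$.
\end{proof}

Here is the main theorem.

\begin{thm}\label{main}
Suppose that the cyclic reduction of $w\in F_r$ has length $\ell$.
Then a cyclically reduced automorphic image $u$ of $w$ has at most $\ell$ pairwise disjoint primitivity-blocking subwords.
In particular, if $v_1,\ldots,v_{\ell+1}$ are primitivity-blocking and $v_1\cdots v_{\ell+1}$ is reduced as written, then this product is $w$-orbit-blocking.
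\end{thm}

\begin{proof}
We may take $w$ cyclically reduced.
We may also assume $w\ne1$ and $r\ge2$, since otherwise $u$ has only $\ell$ letters.
Choose a generator $x$ such that $w$ has $k\ge1$ letters $x^{\pm1}$, and let $y$ be another generator.
Let $\varphi$ be an automorphism with $\varphi(w)$ conjugate to $u$.
After composing it with a conjugation, we may assume that $\varphi(y)$ is cyclically reduced.

Cut $w^2$ into subwords $w_1,\ldots,w_{2k}$, each with exactly one letter $x^{\pm1}$.
Put $g_i=\varphi(w_i)$ and $c=\varphi(y)^n$.
Then
\begin{equation}\label{tel}
c\,\varphi(w)^2c^{-1}=(c\,g_1c)\,(c^{-1}g_2c^{-1})\cdots(c\,g_{2k-1}c)\,(c^{-1}g_{2k}c^{-1}).
\end{equation}
The $i$th factor is the image of $y^nw_iy^n$ or of $y^{-n}w_iy^{-n}$, so it is primitive.
Different values of $n$ give different elements, as the exponent sum of $y$ shows, so for large $n$ this factor is longer than $g_i$.
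Fix $n$ large enough for all $i$.
By Lemma \ref{pad}, all $2k$ factors are cyclically reduced primitive words.

Write these words around a circle and cancel for as long as possible.
The result is $u^2$, read cyclically.
Each factor loses letters only from its ends, so at most $2k$ junctions divide this circle into subwords of the factors.
A primitivity-blocking word cannot lie within a factor, so each occurrence of one has a junction in its interior.
If $u$ has $m$ disjoint primitivity-blocking subwords, then $u^2$ has $2m$.
Hence $2m\le 2k$, and $m\le k\le\ell$.
\end{proof}

\begin{rmk}\label{count}
The proof gives the bound $k$ in place of $\ell$, in every rank $r\ge2$.
For $r\ge3$, this also follows from a refinement with a longer proof, \cite[Theorem 7.3]{KOOS}, which can give a smaller bound.
That refinement does not cover $r=2$.
\end{rmk}

\section{Finding a primitivity-blocking word}\label{exist}

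The proof of Theorem \ref{main} is complete, and it remains to supply words $v_i$ to which it applies.
The next statement is a weak form of the cut vertex lemma.
Its proof is the argument of Dicks \cite[Theorem 5.1]{Dicks}, reduced to the case we need.

\begin{prp}\label{two}
For $r\ge2$, a reduced word that contains every reduced word of length $2$ is primitivity-blocking.
\end{prp}

\begin{proof}
Let $u$ be cyclically reduced and primitive, and let $\psi$ be an automorphism with $\psi(u)=x_1$.
Color $g\in F_r$ red if $\psi(g)$ begins with $x_2$, and blue otherwise.
Both colors occur, and $g$ always has the same color as $gu^{\pm1}$.

If $p$ is a letter and $g$, $gp$ have different colors, then $\psi(g)$ cancels completely against $\psi(p)$.
This happens for only finitely many $g$.
So there is a longest reduced word $gp$, with last letter $p$, whose color differs from that of $g$.
By maximality, every word longer than $g$ has the color of its prefix of length $|g|+1$.
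Since $u$ is cyclically reduced, one of $gu$, $gu^{-1}$ is reduced as written.
Its prefix $gq$ of length $|g|+1$ has the color of $g$, so $q\ne p$.

Suppose $u$ contains the reduced word $p^{-1}q$, say $u=st$ where $s$ ends with $p^{-1}$ and $t$ begins with $q$.
Then $gs^{-1}$ begins with $gp$ and $gt$ begins with $gq$, so their colors differ.
This is impossible, because $gt=(gs^{-1})u$.
\end{proof}

For $r\ge2$, list the reduced words of length $2$ in a cyclic order, and follow each by a letter that cancels with neither of its neighbors.
This gives a cyclically reduced word $v$, which is primitivity-blocking by Proposition \ref{two}.
For $r=1$, take $v=x_1^2$.
By Theorem \ref{main}, the word $v^{\ell+1}$ is $w$-orbit-blocking for every $w\in F_r$ of cyclically reduced length $\ell$.

\end{document}
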